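\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{prf}[1][]{\begin{trivlist}\item[]{\bf Proof#1. }}
{\hfill $\blacksquare$ \end{trivlist}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bm}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\ep}{\epsilon}
\newcommand{\spt}{\mathrm{spt}\,}
\newcommand{\Sing}{\mathrm{Sing}\,}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{Singular associative submanifolds\\ of generic closed $G_2$-structures}
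\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Abstract}}
Let $M^7$ be a manifold with a closed $G_2$-structure. D. Gayet proved that near a smooth compact associative submanifold $Y$, the moduli space $\bm_{Y,\psi}$ is finite for a generic closed perturbation $\psi$. We allow $Y$ to be singular. We prove that for a generic closed $G_2$-structure, and even for all members of a generic family with finitely many parameters, the singular set of every associative integral current is totally disconnected. Hence $\bm_{Y,\psi}$ is empty whenever the singular set of $Y$ has positive topological dimension. Nothing is assumed about tangent cones, multiplicities, compactness, or the regularity of the singular set. The conclusion fails for every real analytic structure. Whether the remaining singular points of a compact associative can be removed is left open.

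\section{Introduction}
A $G_2$-\textit{structure} on a 7-manifold $M$ is a smooth 3-form $\phi$ which at each point is linearly equivalent to
$$\phi_0 = dx_{123}+ dx_{145}+ dx_{167}+ dx_{246}- dx_{257} - dx_{347}-dx_{356}.$$
It determines a metric, a vector product $\times$ and a 4-form $\Theta(\phi)={*}\phi$. An oriented 3-plane is \textit{associative} if $\phi$ restricts to its volume form. An \textit{associative current} in an open subset of $M$ is a locally integral 3-current $T$ without boundary, almost all of whose tangent planes are associative. If $d\phi=0$, it locally minimizes the volume \cite{HaLa}. Its \textit{singular set} $\Sing T$ is the set of points near which $\spt T$ is not a smooth submanifold. Such currents are the limits of associative submanifolds, so any attempt to count associatives has to control them.

\subsection{Genericity}
\textbf{Smooth associative submanifolds.} The following definition extends that of \cite{Ga} to singular sets $Y$.
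\begin{definition}
For a compact subset $Y$ of $M$, let $\bm_{Y,\psi}$ be the set of supports of $\psi$-associative currents which are images of $Y$ under an isotopy of $M$.
\end{definition}
When $Y$ is a smooth submanifold, this moduli space has virtual dimension zero \cite{McL}. The main theorem of \cite{Ga} says that if $\phi$ is closed and $Y$ is smooth and $\phi$-associative, then $Y$ has a neighbourhood containing only finitely many elements of $\bm_{Y,\psi}$, for generic closed $\psi$ near $\phi$. For coclosed structures, A. Doan and T. Walpuski \cite{DoWa} proved transversality for all somewhere injective associative immersions, also along generic paths.\\

\noindent
\textbf{Singular associative submanifolds.} The conjectures of D. Joyce \cite{Jo2} require that compact associatives be generically smooth, and that only a short list of singularities appear along generic paths. He points out that this calls for some control of all the singularities allowed by geometric measure theory. The transversality results that we know of concern isolated conical points: see G. Bera \cite{Be}, and \cite{CLW} for minimal submanifolds. For general currents, $\Sing T$ has Hausdorff dimension at most one \cite{Al,DS1,DS2,DS3} and is rectifiable \cite{DSk,DMS}; see \cite{KW} for finer structure results. One-dimensional singular sets do occur, for instance along the product of a circle with a singular complex curve. Two-dimensional area-minimizing cycles are generically smooth \cite{Wh}, but in higher dimensions area-minimizing cycles can have singularities, even non-isolated ones, which survive all small perturbations of the metric \cite{Liu}.

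We give spaces of forms the topology of smooth convergence on compact sets, and \textit{generic} means outside a meagre set. Our main result is the following.

\begin{thm}\label{main}
Let $M$ be a 7-manifold and $d\geq 0$. For a generic smooth family $(\psi_t)_{t\in[0,1]^d}$ of closed $G_2$-structures on $M$, and for every $t$, every $\psi_t$-associative current in an open subset of $M$ has a totally disconnected singular set. The same holds among families with prescribed cohomology classes $[\psi_t]$.
\end{thm}

In the terminology of \cite{Jo2}, every singularity containing a nontrivial continuum has infinite index. Together with Gayet's theorem, this gives the following.

\begin{cor}\label{moduli}
For a generic closed $G_2$-structure $\psi$, the following hold simultaneously for all compact sets $Y\subset M$.
\begin{enumerate}
\item If $Y$ is a smooth 3-submanifold, $\bm_{Y,\psi}$ is discrete.
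\item If the set of points where $Y$ is not a smooth 3-submanifold has positive topological dimension, $\bm_{Y,\psi}$ is empty.
\end{enumerate}
Moreover, if $M$ is compact, every sequence of compact $\psi$-associative submanifolds in a fixed homology class has a subsequence converging to a current which is smooth outside a totally disconnected compact set.
\end{cor}

The first assertion is essentially \cite{Ga}; the others are new. The statement one would most like is that generically all compact associative currents are smooth, and finite in number in each homology class. We do not prove it. Compact associatives with a nonempty totally disconnected singular set are not excluded, and we do not lower the bound on the Hausdorff dimension. For a local statement, however, topological dimension zero is optimal, see Section \ref{examples}.

\subsection{Edges}
We do not use the Sard--Smale theorem. The proof has two parts.

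In Section \ref{structure} we show that a singular continuum always produces an \textit{edge}. This is either a pair of smooth associatives meeting along an arc, or a sheet branched along an arc which is associative up to an error vanishing to infinite order. The tools are Almgren's frequency function, in the form given by C. De Lellis and E. Spadaro \cite{DS0}, and Baire's theorem. As in the work of L. Simon \cite{Si}, it is essential that the singular set has no gaps.

In Section \ref{varying} we show that edges are too few to exist for all structures. The linearized problem along an edge has an infinite dimensional cokernel, a feature known from $\mathbb Z/2$-harmonic spinors \cite{Pa}. We perturb the structure independently at about $r^{-1/2}$ places at distance $r$ from the arc. An edge then determines the perturbation, whereas it can be described to any precision polynomial in $r$ with $O(\log^4 (1/r))$ bits. Counting arguments of this kind, with entropy bounds obtained by iterating interior estimates, are used to prove instability in inverse problems \cite{Ma,KRS}.

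\section{The operator $D$ and its multivalued solutions}
\subsection{Associative graphs}
Write $(x,y)\in\R^3\times\R^4$ for the points of $\R^7$. For a linear map $S:\R^4\to\R^3$, let $\phi_S$ be the pull-back of $\phi_0$ by $(x,y)\mapsto(x+Sy,y)$. A constant $G_2$-structure and an associative plane transverse to the fibres $\{x=\text{const}\}$ can be brought to $\phi_S$ and $\{y=0\}$ by a linear map preserving these fibres. We do this tacitly when passing to a limit.

For $f:\R^3\supset\Omega\to\R^4$, put
$$\cF_\phi(f)=\big(\Theta(\phi)(e_1+\partial_1f,\,e_2+\partial_2f,\,e_3+\partial_3f,\,\partial_{y_a})\big)_{a=1,\dots,4},$$
evaluated at $(x,f(x))$. The graph of $f$ is associative, for one of its orientations, if and only if $\cF_\phi(f)=0$. We then call $f$ a \textit{solution}. The linearization at a solution is elliptic \cite{McL}. For $\phi_S$ and $f=0$ it is $\pm\sum e_i\times\partial_i$, whatever $S$ is. After an identification $\R^4=\HH$, this is up to sign
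$$D=\qi\partial_1+\qj\partial_2+\qk\partial_3=\qi\partial_1+2\qj\partial_{\bar z},\qquad z=x_2-\qi x_3,\quad \C=\R+\R\qi .$$

\subsection{Spinors}
Let $(\mathcal A_Q(\HH),\cG)$ be Almgren's metric space of unordered $Q$-tuples. A \textit{spinor} is a map $u\in W^{1,2}_{loc}(\Omega,\mathcal A_Q(\HH))$ whose branches satisfy $Du_i=0$ almost everywhere. For a linear map $X:\R^3\to\HH$,
\begin{equation}\label{null}
|X|^2=|DX|^2+2(\phi_0-dx_{123})(e_1+Xe_1,e_2+Xe_2,e_3+Xe_3).
\end{equation}
By Stokes' formula and Lipschitz approximation, the integral of the last term is unchanged by compactly supported modifications of $u$. So spinors minimize the Dirichlet energy, and the following facts from \cite[Chapter 3]{DS0} apply. We write $\|u\|_B$ for the supremum over $B$.
\begin{itemize}
\item Spinors satisfy an interior H\"older estimate with an exponent $\gamma_0(Q)>0$, and $\Delta|u|^2=2|\nabla u|^2$. Bounded sequences subconverge to spinors, locally uniformly and in energy. In particular, an entire spinor which is $O(|x|^\gamma)$ at infinity, with $\gamma<\gamma_0$, is constant.
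\item Let $H(t)$ be the quadratic mean of $|u|$ on $\partial B_t$. Then $H(t)\leq\|u\|_{B_t}\leq CH(2t)$. If $u\neq0$, the \textit{frequency} $I=tH'/H$ is nondecreasing, and it is constant only if $u$ is homogeneous.
\end{itemize}
A spinor which is homogeneous of degree $\alpha>0$ about two points is invariant along the line through them. If this line is the $x_1$-axis, its branches are of the form $z^\alpha c$ with $c\in\HH$, by \cite[Proposition 5.1]{DS0} and the equation. We call such a spinor \textit{cylindrical}. Its distinct branches do not meet outside the axis.

\begin{lemma}\label{rado}
A continuous $Q$-valued map $u$ which vanishes on a closed set, and is a spinor outside it, is a spinor.
\end{lemma}
\begin{prf}
The function $|u|^2$ is subharmonic, so its Laplacian is a locally finite measure. Hence $u$ has locally finite energy outside the closed set. Being continuous and zero on that set, it is in $W^{1,2}_{loc}$, with zero differential almost everywhere on the set.
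\end{prf}

The next two statements are proved in the appendix.

\begin{lemma}\label{degrees}
The set $\cH$ of degrees of nonzero homogeneous spinors on $\R^3$ with at most $Q$ values is closed and countable.
\end{lemma}

\begin{prp}\label{blowup}
Let $\Omega\subset\R^3$ be a ball, let $\phi_n\to\phi_S$ in $C^3$ be closed $G_2$-structures, and let $f_n\to0$ in $C^3(\Omega)$ be solutions for $\phi_n$. Let $T_n$ be $\phi_n$-associative currents in $\Omega\times\R^4$ converging to $Q[\Omega]$, with $|y-f_n(x)|\leq h_n\to0$ on $\spt T_n$. Then along a subsequence the sets
$$\{(y-f_n(x))/h_n:\ (x,y)\in\spt T_n\}$$
converge to the set of values of a $Q$-valued spinor $u(x)$, locally uniformly in $x$.
\end{prp}

No relation between $h_n$ and the curvature of $\phi_n$ is required, and this will matter.

We add a remark on the choice of $f_n$. Since $D$ has a right inverse on a ball, maps $g_n\to0$ with $\cF_{\phi_n}(g_n)=o(h_n)$ in $C^{0,1/2}$ are within $o(h_n)$ of solutions. This applies to $f_n+h_nv$ when $Dv=0$, and in particular when $v$ is the average of $u$. So on any smaller ball we can choose $f_n$ such that $u$ has average zero. Two such choices differ by $o(h_n)$, in the interior $C^2$ norm as well, so they can be glued by a partition of unity and corrected again. Therefore it is enough that $T_n$ be \textit{locally} within $O(h_n)$ of solutions. We then get a spinor of average zero which does not depend on the choices, and we call it the \textit{blow-up} of $T_n$ at size $h_n$.

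\section{The structure of a singular curve}\label{structure}
\begin{definition}\label{edge}
Let $m\geq2$ be an integer. An $(m,\ep)$-edge for $\phi$ over the ball $B_R\subset\R^3$, with error less than $\tau$, consists of an arc $\Gamma\ni0$ with endpoints outside $B_R$ and a $q$-valued map $F$ on $B_R\setminus\Gamma$, where $2\leq q\leq m$. With $\rho=\dist(\cdot,\Gamma)$, we require:
\begin{enumerate}
\item for $x\in\Gamma\cap B_R$ and $t\leq R$, the set $\Gamma\cap B(x,t)$ is within Hausdorff distance $\ep t$ of a diameter of $B(x,t)$;
\item $F$ is locally a union of smooth branches $f_i$ with $|f_i|\leq mR$ and $\sup|\cF_\phi(f_i)|<\tau$, and $\rho^{m+2}\leq|f_i-f_j|\leq m\rho$ for $i\neq j$;
\item one of the following holds.
\begin{itemize}
\item \textup{(Branched edge)} The monodromy around $\Gamma$ is a $q$-cycle, and $|\nabla f_i|\leq\ep$. On each ball $B(x,\rho(x)/2)$, each $|f_i-f_j|$ with $i\neq j$ is within a factor $1+\ep$ of some function $c\rho^\alpha$, where $c>0$ and $1\leq\alpha\leq m$.
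\item \textup{(Crossing edge)} $F=(f_1,f_2)$ is a pair of smooth maps on $B_R$, with $|\nabla f_1|\leq\ep$ and $|\nabla f_2-\Lambda|\leq\ep$ for a constant $\Lambda$ with $|\Lambda|\leq m$. The chords of $\Gamma$ are within angle $\ep$ of the $x_1$-axis, and $f_2-f_1$ is within angle $\ep$ of a fixed plane $\C c\subset\HH$.
\end{itemize}
\end{enumerate}
\end{definition}

\begin{thm}\label{existence}
There is a countable set $\mathcal O$ of functions $\omega(R)=O(R^\infty)$ with the following property. Suppose that a closed $G_2$-structure $\phi$ on an open subset of $\R^7$ has an associative current whose singular set is not totally disconnected. Then there are $m$, $\omega\in\mathcal O$, and affine coordinates in which $\phi(0)=\phi_S$ with $|S|\leq1$, such that for every $\ep>0$ and all sufficiently small $R$, $\phi$ has an $(m,\ep)$-edge over $B_R$ with error less than $\omega(R)$.
\end{thm}

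The proof occupies the rest of this section.

\subsection{Rescalings}
Let $Z\subset\Sing T$ be a compact connected set with more than one point. Working locally, we assume that $\phi$ is $C^0$-close to $\phi_0$. A subset of $Z$ is \textit{large} if it is a dense $G_\delta$ in a nonempty open subset of $Z$. We shall shrink a large set $G$ finitely many times.

A \textit{sequence at} $p\in Z$ is a sequence $(p_n,r_n)\to(p,0)$ with $p_n\in Z$. We rescale $B(p_n,r_n)$ to the unit ball, write $T_n$ for the rescaled current, and pass to subsequences freely. The limits of $T$ and $Z$ are denoted by $T_\infty$ and $Z_\infty$. Since $Z$ is connected, $Z_\infty$ is unbounded. A property of pairs $(p',r)$ holds \textit{near} $p$ if it holds for all $(p',r)$ close to $(p,0)$ with $p'\in Z$.

The density of $T$ is upper semicontinuous, so its restriction to $Z$ is continuous at the points of a large set $G$. For a sequence at $p\in G$, the monotonicity formula shows that $T_\infty$ is a cone about each point of $Z_\infty$. It is therefore the product of a line with a holomorphic cone in $\C^3$. In other words, it is a sum of associative planes through a common axis, which pairwise meet only along this axis. So the density on $G$ is an integer. Shrinking $G$, we may assume that it is a constant $Q$, and that the density is less than $Q+\frac12$ on $Z$ near $G$. By Allard's theorem $Q\geq2$.

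We choose $(T,Z,G)$, for the given $\phi$, such that $Q$ is minimal. Below, $A$ denotes constants depending only on $Q$.

\subsection{Vanishing orders}
A \textit{gauge} is a function $N(p,r)\in[0,r]$ of the balls $B(p,r)$ centred on $Z$ which is nondecreasing under inclusion. It is \textit{controlled} along a sequence if every subsequence has the following property. Let $h_n>0$ and $R\in[1,\infty]$ be such that $N(p_n,tr_n)=O(h_n)$ for each $t<R$. Then, along a further subsequence, there is a spinor $u$ with at most $Q$ values on $B_{R/A}$ such that
\begin{equation}\label{control}
A^{-1}\|u\|_{B(x,t/A)}\leq\liminf\frac{N(p'_n,tr_n)}{h_n}\leq\limsup\frac{N(p'_n,tr_n)}{h_n}\leq A\|u\|_{B(x,At)}
\end{equation}
whenever $p'_n\in Z$ tends to $x$ after rescaling and $B(x,At)\subset B_{R/A}$. Here the planes of $T_\infty$ are identified with $\R^3$, in a way that matches their common axis.

\begin{lemma}\label{slow}
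For every positive $\beta\notin\cH$ there is $L=L(\beta,Q)$ with the following property. Call $(p,r)$ \textup{slow} if $N(p,r/L)\geq L^{-\beta}N(p,r)>0$. If $N$ is controlled along a sequence of slow pairs $(p_n,r_n)$, then for large $n$ the pair $(p',r_n/L)$ is slow for every $p'\in Z\cap B(p_n,r_n/L^3)$.
\end{lemma}
\begin{prf}
Choose $\kappa>0$ such that $[\beta-\kappa,\beta+\kappa]$ misses $\cH$. The frequency of a spinor crosses this interval within a bounded ratio of radii. Otherwise a limit of rescaled spinors would have constant frequency in the interval.

Let $u$ be given by (\ref{control}) with $h_n=N(p_n,r_n)$. Then $H(4A/L)\geq cL^{-\beta}$, while $H\leq A$ at a fixed radius. For $L$ large this forces $I(4A/L)<\beta+\kappa$. The frequency then drops below $\beta-\kappa$ within a bounded ratio of radii, so
$$H\big(1/(2AL^2)\big)\geq cL^{-\beta+\kappa}H(4A/L)>0.$$
For $L$ large, (\ref{control}) at points $x$ with $|x|\leq L^{-3}$ gives the conclusion.
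\end{prf}

\begin{lemma}\label{dichotomy}
Suppose that $N$ is controlled along all sequences at all points of $G$. After shrinking $G$, one of the following holds.
\begin{enumerate}
\item[(a)] For all $p\in G$ and all $\beta$, $N(p',r)\leq r^\beta$ near $p$.
\item[(b)] Each $p\in G$ has an exponent $\alpha\in[1,\infty)$ such that $r^{\alpha+\kappa}\leq N(p',r)\leq r^{\alpha-\kappa}$ near $p$, for every $\kappa>0$. Along any sequence at $p$ one can take $h_n=N(p_n,r_n)$ and $R=\infty$ in (\ref{control}). Then $u$ is nonzero and cylindrical of degree $\alpha$, and its axis contains $Z_\infty$.
\end{enumerate}
\end{lemma}
\begin{prf}
Let $\alpha(p)=\liminf_{r\to0}\log N(p,r)/\log r\geq1$. Fix $p\in G$ and a positive $\beta\notin\cH$. If a pair $(p',r)$ near $p$ is slow, iterating Lemma \ref{slow} gives
\begin{equation}\label{lower}
N(p'',ts)\geq ct^\beta N(p'',s)>0\qquad(t\leq1,\ s\leq r/L)
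\end{equation}
for all $p''$ close to $p'$, and so $\alpha(p'')\leq\beta$. If no pair $(p',s)$ with $s\leq r$ is slow, then
\begin{equation}\label{upper}
N(p',ts)\leq Ct^\beta N(p',s)\qquad(t\leq1,\ s\leq r).
\end{equation}
In particular, if $\alpha(p)<\beta$ there are arbitrarily small slow pairs $(p,r)$. As the complement of $\cH$ is dense, $\alpha$ is upper semicontinuous at the points of $G$.

If $\alpha=\infty$ on $G$, no pair near $p$ is slow, because $G$ is dense, and (a) follows. Otherwise shrink $G$ to a large set of points at which $\alpha|_G$ is finite and continuous. Near such a point $p$, (\ref{lower}) holds for every $\beta>\alpha(p)$ and (\ref{upper}) for every $\beta<\alpha(p)$. Hence $u$ is entire and nonzero. Its frequency is at most $\alpha(p)$ at infinity, and its vanishing order is at least $\alpha(p)$ at each point of $Z_\infty$. So it is homogeneous about all these points, which proves (b).
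\end{prf}

\subsection{The first gauge}
Fix $A_0=A_0(Q)$ such that any $Q$ three-planes of $\R^7$ are graphs of slope at most $A_0/4$ over some 3-plane. A \textit{sheet} over a 3-dimensional disc of radius $t$ is an associative graph with $|\nabla f|\leq A_0$ and $t|\nabla^2f|\leq1$. Let $N_1(p,r)$ be the infimum of the $s$ such that $\spt T\cap B(p,r)$ lies within vertical distance $s$ of a sheet over some disc of radius $r$ centred at $p$. This infimum, and the similar ones below, are truncated at $r$.

The gauge $N_1$ is controlled at the points of $G$. Indeed, suppose first that $T_\infty$ has several planes, and let $\vartheta$ be their largest angle. Then $N_1(p_n',tr_n)/r_n$ is asymptotically comparable to $\vartheta t$, and we take for $u$ a multiple of $z$. Suppose next that $T_\infty$ is a multiple of a plane. If $h_n/r_n$ stays away from zero, take $u=0$. If $h_n/r_n\to0$, nearly optimal sheets converge smoothly to the plane, and we take for $u$ the blow-up of $T_n$ at size $h_n/r_n$.

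We record a consequence of a polynomial bound. If $N_1(p',r)\leq r^{1+\kappa}$ near $p$, with $0<\kappa<1$, interior estimates show that the sheets at scales $r$ and $r/2$ differ by $O(r^\kappa)$ in slope and by $O(r^{\kappa-1})$ in curvature. Summing over the scales gives planes $P_{p'}\ni p'$, depending continuously on $p'$, such that near $p$
\begin{equation}\label{plane}
\spt T\cap B(p',r)\ \text{ is within }\ Cr^{1+\kappa}\ \text{ of }\ P_{p'}.
\end{equation}

The next lemma is a form of Almgren's unique continuation. We deduce it from \cite{DS3,DSk} in the appendix.

\begin{lemma}\label{unique}
Suppose that $T$ has a unique tangent cone $Q[P]$ at $p$. Suppose that for every $K$ and all small $r$, $\spt T\cap B(p,r)$ is within $r^K$ of a $\frac12$-Lipschitz graph over $P$. Then $p\notin\Sing T$.
\end{lemma}

By (\ref{plane}) and this lemma, alternative (a) is impossible for $N_1$. So (b) holds, with an exponent $\alpha_1(p)$, and $Z_\infty$ is always contained in a line. Near a point of $G$, each set $Z\cap \bar B(p',r)$ thus lies in a tube of radius $10^{-4}r$ about a line through $p'$.

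Say that $(p',r)$ is \textit{crossed} if $Z\cap\bar B(p',r)$ contains a continuum of diameter at least $3r/2$. This continuum runs along the tube on both sides of $p'$. Hence $(p'',r')$ is crossed for all $p''\in Z\cap B(p',r/10)$ and $r'\in[r/100,r/10]$, and by iteration for all $r'\leq r/10$. A first crossed pair is found at the middle of any small subcontinuum through a point of $G$. After shrinking $G$, the set $Z_\infty$ is therefore always a whole line. By Reifenberg's theorem \cite{Re}, $Z$ is an arc near each point of $G$. We restrict $G$ to one such arc.

\subsection{Separating the sheets}
For each pair $(p',r)$ we choose an orthogonal projection $\pi$ onto a 3-plane. If $\alpha_1(p)>1$ for some $p\in G$, we restrict $G$ to a neighbourhood of $p$ where (\ref{plane}) holds, and we always use the projection onto $P_p$. Otherwise, we take a union of at most $Q$ planes through $p'$ which is closest to $\spt T$ in $B(p',r)$, and choose $\pi$ such that they have slope at most $A_0/4$.

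Put $B'=B(p',10A_0^2r)$. Let $\mathcal W(p',r)$ be the set of discs $W=B(x,r/2)$ in the image of $\pi$ with $|x-\pi p'|\leq4A_0r$ and $\dist(x,\pi(Z\cap B'))\geq r$. For $k\geq2$, let $\sigma_k(p',r)$ be the infimum of the $s$ such that, over each of these discs, $\spt T\cap B'$ lies within vertical distance $s$ of a union of $k$ sheets. Fix $0<\gamma<\gamma_0$ and define the gauge
$$N_k(p,r)=\sup_{B(p',r')\subset B(p,r),\ p'\in Z}\ (r/r')^\gamma\sigma_k(p',r').$$

A \textit{resolution of order} $l$ of a sequence is given by numbers $s_n\in(0,1]$ with the following property. Take a ball $W$ in a plane of $T_\infty$, at positive distance from $Z_\infty$. The part of $T_n$ converging to $W$ is a sum of nonzero currents, called \textit{clusters}, which lie within $o(s_n)$ of the graphs of solutions $f^n_i\to0$. For $i\neq j$ we have $\sup|f_i^n-f_j^n|\geq cs_n$, and $(f_i^n-f_j^n)/\sup|f_i^n-f_j^n|$ converges to a branch of a cylindrical spinor. The number of clusters, counted over one ball in each plane, is $l$.

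Clearly $l\leq Q$. Every sequence has a \textit{trivial} resolution, with $s_n=1$ and one cluster for each plane.

\begin{lemma}\label{higher}
Let $k\geq2$ and $p\in G$. Suppose that each sequence at $p$ has a subsequence of one of the following kinds.
\begin{enumerate}
\item[(A)] It has a resolution of order $k$.
\item[(B)] There are $b_n>0$ and a nonzero cylindrical spinor $w$ such that $\sigma_k(p_n',t_nr_n)/b_n$ is asymptotically between $A^{-1}\|w\|_{B_{t/A}}$ and $A\|w\|_{B_{At}}$, whenever $t_n\to t>0$ and $p_n'$ stays bounded after rescaling.
\end{enumerate}
Then $N_k$ is controlled along every sequence at $p$. In case (A), the spinor $u$ is the union of the blow-ups of the clusters.
\end{lemma}
\begin{prf}
Assume that $N_k(p_n,tr_n)=O(h_n)$ for $t<R$. We first construct a spinor $u$ which vanishes on $Z_\infty$, is locally $O(\dist(\cdot,Z_\infty)^\gamma)$, and has two properties.
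\begin{enumerate}
\item[(i)] On balls converging to $B(x,t)$ with $t>0$, we have $\limsup\sigma_k/h_n\leq A\|u\|_{B(x,At)}$.
\item[(ii)] For $\xi\notin Z_\infty$ there are balls converging to some $B(x,t)$, with $t$ and $|x-\xi|$ comparable to $\dist(\xi,Z_\infty)$, on which $|u(\xi)|\leq A\liminf\sigma_k/h_n$.
\end{enumerate}
In case (B), take $u=\lim(b_n/h_n)w$. In case (A), if $h_n/r_n\geq cs_n$, take $u=0$. Otherwise $h_n/r_n=o(s_n)$. Then $k$ nearly optimal sheets must be distributed one to each cluster, since every cluster meets every fibre. So each cluster is locally within $O(h_n/r_n)$ of a solution and has a blow-up. These blow-ups form a spinor outside $Z_\infty$, and (i) and (ii) follow from Proposition \ref{blowup} and the remark after it. The weight in $N_k$ gives the bound near $Z_\infty$, and Lemma \ref{rado} extends $u$ across $Z_\infty$.

Next we show that very small balls do not contribute to $N_k$. Suppose that $r'_n/r_n\to0$, that $p_n'$ stays in a compact part of the domain, and that $\sigma_k(p_n',r_n')\geq ch_n'$, where $h_n'=h_n(r_n'/r_n)^\gamma$. Apply the construction above to the sequence $(p_n',r_n')$ and to $h_n'$. It gives an entire spinor which is $O(|x|^\gamma)$, and which is nonzero by (i). This is impossible.

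The upper bound in (\ref{control}) now follows from (i) and the H\"older estimate at the points of $Z_\infty$. The lower bound follows from (ii).
\end{prf}

We argue by induction on $k\geq2$. Assume that alternative (b) holds on $G$ for $N_1,\dots,N_{k-1}$, with exponents $\alpha_1,\dots,\alpha_{k-1}$. Take a sequence at $p\in G$, with a resolution of order $l<k$. For $h_n=N_l(p_n,r_n)$, the union $u$ of the blow-ups of the clusters is nonzero and cylindrical. Each blow-up has average zero, so at least one of them has two distinct branches. By Proposition \ref{blowup}, the distinct branches split the clusters. This gives a resolution of order $l'>l$, with $s_n=h_n/r_n$. The old differences remain much larger than the new $s_n$, because $u\neq0$.

Starting from the trivial resolution, repeat this until the order is at least $k$. If it equals $k$, the sequence is of kind (A). If it jumps from $l<k$ to $l'>k$, it is of kind (B). Indeed, distances between branches of $u$ are constant multiples of $|z|^{\alpha_l}$. Let $c>0$ be the least number such that joining the branches of each old cluster which are at distance at most $c|z|^{\alpha_l}$ leaves at most $k$ classes. One sheet for each class approximates $T$ to within $Ach_n|z|^{\alpha_l}$. Conversely, each fibre contains $k+1$ points whose mutual distances are at least $A^{-1}ch_n|z|^{\alpha_l}$. If the trivial resolution already has order greater than $k$, the same argument applies to the planes of $T_\infty$, with exponent $1$ and $h_n=r_n$.

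So $N_k$ is controlled, and Lemma \ref{dichotomy} applies to it. Since resolutions have order at most $Q$, alternative (a) must hold for some first value $k=q$, with $2\leq q\leq Q$.

Fix $p\in G$ and an integer $m\geq Q$ larger than $\alpha_1(p),\dots,\alpha_{q-1}(p)$. For $k=q$, kind (B) cannot occur, since it would bound $\sigma_q$ from below by a power of $r_n$. Hence every sequence at $p$ has a resolution of order $q$, with $s_n\geq r_n^{m}$, whose differences have degrees in $[1,m]$. In particular, near $p$:
\begin{equation}\label{clusters}
\begin{array}{l}
\text{over each $W\in\mathcal W(p',r)$, $T$ is a sum of $q$ clusters, which lie}\\
\text{within $r^{m+3}$ of sheets that are at least $r^{m+2}$ apart.}
\end{array}
\end{equation}

\subsection{End of the proof of Theorem \ref{existence}}
The clusters over the discs of $\mathcal W(p',r)$ form a $q$-sheeted covering of a region which encircles $\pi(Z)$. The sets of connected components of these coverings are canonically identified for neighbouring pairs $(p',r)$, whatever the choice of $\pi$. Since $Z$ is an arc, the pairs near $p$ range over a simply connected set. So the components are globally defined.\\

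\noindent
\textbf{Several components.} Near $p$, $\spt T\setminus Z$ is then the union of two disjoint relatively closed sets, both accumulating at every point of $Z$. As $Z$ has zero $2$-dimensional measure, the corresponding parts $T_1$ and $T_2$ of $T$ have no boundary. Their densities along $Z$ are less than $Q$. By minimality of $Q$, neither singular set contains a subarc of $Z$. So along some subarc, both supports are smooth.

Distinct minimal submanifolds have finite order of contact. Choose the origin at an interior point of the subarc where this order $\mu$ is minimal. Choose coordinates in which $T_1$ is tangent to $\{y=0\}$ and $\phi(0)=\phi_S$, with $|S|\leq1$ such that both supports are graphs, of maps $f_1$ and $f_2$. Let $\Gamma$ be the projection of the subarc.

The map $w=f_2-f_1$ vanishes to order at least $\mu$ on $\Gamma$. So its leading term $w_\mu$ at the origin is invariant along a tangent direction of $\Gamma$, which we take to be the $x_1$-axis. If $\mu\geq2$, then $Dw_\mu=0$, so $w_\mu=z^\mu c$. If $\mu=1$, the graph of $w_1$ is an associative plane meeting $\{y=0\}$ exactly along the axis. It is stable under $e_1\times$, so the image of $w_1$ is again a plane $\C c$. In both cases the differential of $\nabla^{\mu-1}w$ at the origin has the axis as its kernel. Hence $\Gamma$ is a smooth curve tangent to the axis. By Taylor's formula, $|w|$ is comparable to $\rho^\mu$, and the angle between $w$ and $\C c$ tends to zero at the origin. After increasing $m$, we have a crossing edge with zero error.\\

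\noindent
\textbf{One component.} The monodromy is then a $q$-cycle. All limit cones at $p$ are single planes, and $\alpha_1(p)$ is not an integer. So $\alpha_1(p)>1$, the projection $\pi$ is fixed, and (\ref{plane}) holds.

We need the decay of $\sigma_q$ with constants that can be listed in advance. For some integer $m'$, the following hold at all scales $r\leq1/m'$ and within distance $1/m'$ of $p$: the $C^3$ norm of $\phi$ and the mass ratios of $T$ are at most $m'$; (\ref{plane}) holds with the bound $r^{1+1/m'}$; and (\ref{clusters}) holds, with $m\leq m'$. These are the only facts used in case (A) of Lemma \ref{higher}. In particular, that proof does not need $Z_\infty$ to be a line, nor the differences to be cylindrical.

So $N_q$ is controlled along every sequence with $r_n\to0$, even if $(\phi,T,Z)$ varies among the data with the same $m'$. By Lemma \ref{slow}, for each $\beta\notin\cH$ there is a radius, depending only on $m'$ and $\beta$, below which slowness propagates. Below this radius no pair is slow, since $N_q$ vanishes to infinite order on the dense set $G$. By (\ref{upper}),
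\begin{equation}\label{flat}
\sigma_q(p',r)\leq C(m',\beta)\,r^\beta\qquad\text{for all }\beta.
\end{equation}

Now make an affine change of coordinates preserving the fibres of $\pi$, such that $p=0$, $P_p=\{y=0\}$ and $\phi(0)=\phi_S$. It is close to an isometry, and $|S|\leq 1$. Let $\Gamma=\pi(Z)$. Glue nearly optimal sheets with a Whitney partition of unity of the complement of $\Gamma$. On overlaps, corresponding sheets differ by $O(\sigma_q)$, and their gradients by $O(\sigma_q/\rho)$. By (\ref{flat}), the resulting $q$-valued map has error $O(\rho^\infty)$, bounded by a function depending only on $m'$. These functions form the set $\mathcal O$.

The other conditions for a branched edge hold on small balls, for any given $\ep$. Indeed, along every sequence at $p$ the arc converges to a line, the sheets converge to $P_p$, and their normalized differences converge to branches $z^\alpha c$ with $1\leq\alpha\leq m$. \hfill$\blacksquare$

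\section{Varying the $G_2$-structure}\label{varying}
Fix $m$, and put $\delta=1/(2m)$. Fix a radial function $\chi\geq0$ on $\R^3$, supported in $B_{1/4}$, with $\chi(0)=1$.

\subsection{The linear obstruction}
\begin{lemma}\label{linear}
There is $L_0=L_0(m)$ with the following property. Let $\ell$ be the $x_1$-axis, and $\rho$ the distance to it. Let $v$ be an $\HH$-valued function on a connected $q$-fold covering of $\R^3\setminus\ell$, where $q\leq m$, such that
$$|v|\leq C\rho^{-\delta},\qquad Dv=\sum_ja_j\chi(x-x_j)\,e.$$
Here $e\in\HH\setminus\{0\}$, the $a_j$ are bounded real numbers, and the $x_j$ are points of the covering with $\rho(x_j)=1$ whose projections are at least $L_0$ apart. Then $v$ and all the $a_j$ vanish, in each of the following cases:
\begin{enumerate}
\item all the $a_j$ are zero;
\item $q\geq2$;
\item $q=1$, and $v$ extends continuously to $\ell$ with values there in a plane $\C c$.
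\end{enumerate}
\end{lemma}
\begin{prf}
1. Mollifying in $x_1$, we may assume that $\partial_1v=O(\rho^{-\delta})$, and hence that $\partial_{\bar z}v=O(\rho^{-\delta})$. In the coordinate $\zeta=z^{1/q}$ we have $v=o(1/|\zeta|)$, and $\partial_{\bar\zeta}v$ is locally in $L^p$ for some $p>2$, uniformly in $x_1$. So $v$ is bounded. The sum of $|v|^2$ over the fibres is then bounded and subharmonic on $\R^3$, and tends to zero uniformly as $\rho\to\infty$. So it vanishes.

In the two other cases it is therefore enough to prove that $a_j=0$. Suppose not, and number the points such that $|a_0|\geq\frac12\sup|a_j|>0$ and the first coordinate of $x_0$ is zero.

2. Put $\nu=1/q$ and $z=\rho e^{\qi\theta}$. Take a nonzero smooth function $\kappa\geq0$ supported in $(1,2)$. With $K_\nu$ the modified Bessel function,
$$h=\int\kappa(k)e^{\qi kx_1}K_\nu(k\rho)e^{-\qi\nu\theta}\,dk$$
is harmonic on the covering. So $\Psi=Dh$ satisfies $D\Psi=0$, and
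$$\Psi=-\int k\kappa(k)\Big(e^{\qi kx_1}K_\nu(k\rho)e^{-\qi\nu\theta}+\qj\, e^{\qi kx_1}K_{1-\nu}(k\rho)e^{\qi(1-\nu)\theta}\Big)dk.$$
This function is $O(\rho^{\nu-1})$ near $\ell$, and decays rapidly in $x_1$ and in $\rho$. Also $|\Psi(x_0)|$ is a positive constant depending only on $q$. Pair the equation with $\Psi c$, where $c=\Psi(x_0)^{-1}e$. The boundary term at $\ell$ is $O(\rho^{\nu-\delta})$ and disappears. By the mean value property, $\sum_ja_j\langle e,\Psi(x_j)c\rangle=0$. For $L_0$ large the term $j=0$ dominates the others, which is a contradiction.

3. Identify $\R^3$ with $\mathrm{Im}\,\HH$. By case 1 and the mean value property, $v$ is on $\ell$ a nonzero constant multiple of
$$\sum_ja_j\,\frac{x-x_j}{|x-x_j|^3}\,e.$$
Evaluate this at $x=0$ and $x=\qi$. We find that $x_0e$ and $\qi e$ are within $O(L_0^{-2})|e|$ of $\C c$. Then so is $e$. But $e$, $\qi e$ and $x_0e$ are mutually orthogonal and have the same length. For $L_0$ large they cannot all be close to a plane.
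\end{prf}

\subsection{Comparing two edges}
Let $\chi_1$ be a cut-off function on $\R^4$, equal to $1$ on $B_{1/2}$ and supported in $B_1$. A system of \textit{plates} at scale $r$ is a finite family of 2-forms
$$\beta_j=\chi\Big(\frac{x-x_j}r\Big)\,\chi_1\Big(\frac{\tilde y}{r^{m+3}}\Big)\,\tilde y_1\,d\tilde y_2\wedge d\tilde y_3,\qquad\tilde y=y-g_j(x),$$
where the $g_j$ are smooth with $|\nabla g_j|\leq\ep$, and the $x_j$ are at least $L_0r$ apart. It is \textit{adapted} to an edge if $|\dist(x_j,\Gamma)-r|\leq\ep r$ and if, over each $B(x_j,r/4)$, one branch is within $r^{m+3}/4$ of $g_j$. For a crossing edge this branch must be $f_1$. For small $r$, the other branches miss the support of $\beta_j$.

Two edges have the \textit{same type} if both are branched with the same $q$, or if both are crossing and their constants $\Lambda$ differ by at most $\ep$. For two such edges $(\Gamma,F)$ and $(\Gamma',F')$, we write $\cG=\cG(F,F')$ in the branched case and $\cG=|F-F'|$ in the crossing case. From now on, $\rho=\dist(\cdot,\Gamma\cup\Gamma')$.

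\begin{lemma}\label{two}
There is $\ep=\ep(m)>0$ with the following property. Let $F$ and $F'$ be $(m,\ep)$-edges of the same type over $B_R$, where $R\leq\ep$, with errors less than $\ep\Delta$, where $0<\Delta\leq 1$. Suppose that their forms $\phi$ and $\phi'$ are $\ep$-close to some $\phi_S$ with $|S|\leq1$, and have first derivatives at most $\ep/R$. Suppose that either $\phi'=\phi$, or
$$\phi'-\phi=\sum_ja_j\,d\beta_j,\qquad r^{1+\delta}|a_j|\leq\Delta\leq r^{m+4},\qquad r\leq\ep R,$$
for a system of plates adapted to both edges. Let $x\notin\Gamma\cup\Gamma'$ be such that $B(x,\rho(x)/\ep)\subset B_R$, and such that $\cG\leq\Delta\rho^{-\delta}$ on this ball. Then $\cG(x)\leq\frac12\Delta\rho(x)^{-\delta}$. If $x=x_j$, then also $r^{1+\delta}|a_j|\leq\frac12\Delta$.
\end{lemma}
\begin{prf}
Take a sequence of counterexamples with $\ep\to0$. Rescale about $x$ by $\rho(x)$, and measure vertical differences in units of $h=\Delta\rho(x)^{-\delta}$. Exchanging the edges if necessary, $\Gamma$ converges to a line $\ell$ at distance one from $x$. The arc $\Gamma'$ converges to a set $\ell'$ which is a line or is empty. If $\rho(x)/r$ tends to zero or to infinity, the plates leave every compact subset of $\Omega=\R^3\setminus(\ell\cup\ell')$. In the remaining case we rescale by $r$ instead, and say that we are at the \textit{plate scale} if some plate survives in the limit.

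\textit{The limit equation.} Let $f$ and $f'$ be local branches of $F$ and $F'$, with the same index in the crossing case. The difference $(f'-f)/h$ solves a linear first order equation. Its coefficients converge uniformly to those of $D$, or, for the branches $f_2$, to those of another constant elliptic operator. Outside the plates its right hand side tends to zero. So by the $W^{1,p}$ estimates, locally bounded differences subconverge locally uniformly. The same holds for the difference of two branches of one branched edge.

Along the branch lying in the $j$-th plate, $d\beta_j=\chi\,dy_{123}+O(\ep)$. At the plate scale the limit equation is therefore that of Lemma \ref{linear}, with $a_j$ replaced by $\lim ra_j/h$. Up to sign, $e$ has the components $d_{\phi_0}\Theta(dy_{123})(e_1,e_2,e_3,\partial_{y_a})$; the shear $S$ does not change them. We have
$$d_{\phi_0}\Theta={*}\big(\tfrac43\pi_1+\pi_7-\pi_{27}\big)$$
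by \cite[Proposition 10.3.5]{Jo1}. Since $\pi_1dy_{123}=0$ and $|\pi_7dy_{123}|^2=\frac14$, the last component of $e$ is $\pm(\frac14-\frac34)$. So $e\neq0$.

We shall also use the following fact. A single-valued solution on $\Omega$ of a homogeneous constant first order elliptic equation, which is $O(\rho^{-\delta})$, is zero. Indeed, it solves the equation across the lines, and its averages on large balls tend to zero.

\textit{Crossing edges.} Let $v_i=\lim(f_i'-f_i)/h$. By this fact $v_2=0$, and $v_1=0$ unless we are at the plate scale. At the plate scale, the equations hold across the arcs and the differences are locally bounded in $L^p$ for some $p>3$. So the convergence is locally uniform on $\R^3$. On $\Gamma'$ we have
$$(f_1'-f_1)-(f_2'-f_2)=f_2-f_1,$$
so $v_1$ takes its values on $\ell'$ in a plane $\C c$. Case 3 of Lemma \ref{linear} applies.

\textit{Branched edges with $\ell'\neq\ell$.} Let $b$ be the larger of the diameters of $F(x)$ and $F'(x)$. Divided by $b$, the diameter of $F$ converges to $\varphi(\dist(\cdot,\ell))$, where $\varphi(t)$ is a maximum of functions $ct^\alpha$ with $c\geq0$ and $\alpha\geq1$. The diameter of $F'$ converges to a similar function of the distance to $\ell'$, or to a constant if $\ell'$ is empty.

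Suppose that $h=O(b)$. Then these two limits differ by $O(\rho^{-\delta})$. Compare pairs of remote points which are equidistant from $\ell'$, and whose distances to $\ell$ differ by a fixed positive amount. This forces $\varphi=0$, and then the other limit is zero too. This contradicts the choice of $b$.

So $b=o(h)$. We are not at the plate scale, where $b\geq cr^{m+2}\gg h$. All the differences $(f'-f)/h$ converge to the same single-valued function, which is zero by the fact above.

\textit{Branched edges with $\ell'=\ell$.} Each $|f_i-f_j|/h$ is either locally bounded or tends locally uniformly to infinity. Group the branches of $F$ accordingly, and likewise those of $F'$. Since $\cG/h$ is locally bounded, corresponding groups have the same number of branches.

Consider a pair of corresponding groups. The difference of their averages, divided by $h$, converges to a function $v$ on a covering of $\Omega$ of degree at most $m$. Their parts of average zero converge to multivalued maps $u$ and $u'$. Both $|v|$ and $\cG(u,u')$ are at most $\rho^{-\delta}$.

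The difference of two branches of $u$ solves $Dw=0$ and has modulus $c\rho^\alpha$, where $\alpha\geq1$. By Lemma \ref{rado} it is a branch of a spinor on $\R^3$ which has constant frequency about each point of $\ell$, so it is cylindrical. Thus along a ray orthogonal to $\ell$, the branches of $u$ and $u'$ are finite sums of powers $\rho^\alpha c$ with $\alpha\geq1$. Since $\cG(u,u')$ is bounded at infinity, $u=u'$.

Outside the plate scale, $v=0$ by case 1 of Lemma \ref{linear}. At the plate scale the groups are single branches, the covering is connected of degree $q\geq2$, and case 2 applies.

In all cases $\cG(x)/h\to0$, and $ra_j/h\to0$ if $x=x_j$. This is a contradiction.
\end{prf}

\subsection{Counting edges}
Fix $\ep=\ep(m)$, a ball $U\subset\R^7$ and an integer $s\geq10$. Let $\xi=\sum \mathsf g_i\xi_i$, where $(\xi_i)$ is an orthonormal basis of the Sobolev space $H_0^s(U,\Lambda^2)$ and the $\mathsf g_i$ are independent standard Gaussian variables. The embedding into $H_0^{s-4}$ is Hilbert--Schmidt, so almost surely $\xi\in H_0^{s-4}\subset C^{s-8}$.

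An $m$-\textit{chart} is a system of affine coordinates whose origin lies in the concentric ball of half the radius of $U$, and whose linear part and its inverse have norm at most $m$.

\begin{prp}\label{count}
There is $K=K(m,s)$ such that, for every $b$ and all sufficiently small $r$, the following holds with $\eta=r^{2m+7}$. Let $\phi$ be a 3-form on $U$ with $\|\phi\|_{C^1}\leq b$, and fix an $m$-chart in which $|\phi(0)-\phi_S|\leq\ep/2$ for some $|S|\leq1$. Consider the event that $\|\xi\|_{C^2}<b$ and that $\phi+\eta\,d\xi$ has an $(m,\ep)$-edge over $B_{\sqrt r}$ with error less than $r^K$. Its probability is at most $\exp(-r^{-1/4})$.
\end{prp}
\begin{prf}
The plates used below will satisfy $\|\beta_j\|_{H^s}\leq r^{-K'}$, for some $K'=K'(m,s)$. Let $n$ be the least integer with $2^{-n}\leq\eta\,r^{K'+2}$, and put
$$K=K'+2m+11,\qquad R=\sqrt r,\qquad\lambda=\frac R{20n},\qquad B^k=B_{R(1-k/2n)}.$$
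Note that $n=O(\log(1/r))$ and $r\ll\lambda$. Call two edges $k$-\textit{close} if
$$\cG\leq2^{-k}\max(1,\lambda/\rho)^\delta\quad\text{on }B^k.$$
When their forms differ by plates, we require also $r^{1+\delta}|a_j|\leq2^{-k}\lambda^\delta$ for all $j$.

Cover $B_R$ by $O(n^3)$ balls of radius $\ep\lambda/100$. Call one of them \textit{far} if the concentric ball ten times larger misses $\Gamma$. Sort the edges by their type and their set of far balls. This gives at most $2^{Cn^3}$ classes, and the edges in each class are mutually $0$-close.

\textit{One refinement.} Consider a set of mutually $k$-close edges in one class, with $k<n$. Suppose that the hypotheses of Lemma \ref{two} on the errors and the forms hold for $\Delta=2^{-k}\lambda^\delta$, and that the plates, if any, lie over $B_{R/4}$. We claim that the set splits into at most $2^{Cn^3}$ subsets of mutually $(k+1)$-close edges.

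At the points of $B^{k+1}$ where $\rho\leq\ep\lambda/2$, and for the $a_j$, Lemma \ref{two} gives the required estimate without any splitting. The other points of $B^{k+1}$ lie in far balls. Fix one edge $F^0$ of the set. On the double of a far ball, the branches of any other edge $F$ can be labelled such that $|f_i-f_i^0|\leq C2^{-k}$. For crossing edges this is clear. For branched edges, match the branches at the centre. Each $|f_i^0-f_j^0|$ varies by a bounded factor on the ball, so by continuity $f_i$ cannot leave the group of branches of $F^0$ which are $O(2^{-k})$-close to $f_i^0$.

By the interior $W^{1,p}$ estimates, the maps $2^k(f_i-f_i^0)$ are uniformly H\"older on the far ball, after rescaling it to unit size. So they fall into a bounded number of sets of diameter at most $1/(2m)$. Doing this for each far ball which meets $B^{k+1}$ proves the claim.

\textit{Coarse classes.} All the edges in the event are edges for $\phi$ itself, with error less than $C\eta$. Let $k_1$ be the least integer with $2^{-k_1}\leq r^{2m+5}$. After $k_1$ refinements without plates, these edges are divided into at most $2^{Cn^4}$ \textit{coarse classes} of mutually $k_1$-close edges.

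In a coarse class, the arcs are within $\ep r/2$ of each other in $B_{R/3}$. Otherwise, take a point at distance $t=c(\ep r)^{m+2}$ from one arc and at least $\ep r/4$ from the other, with $c$ small. Condition 2 of Definition \ref{edge} gives $\cG\geq t$ there, whereas $\cG\leq r^{2m+5}t^{-\delta}$.

Fix a coarse class and an edge in it. Choose $J\geq cr^{-1/2}$ points $x_j\in B_{R/8}$, at distance $r$ from its arc and at least $L_0r$ apart. Over $B(x_j,r/4)$, let $g_j$ be one of its branches, mollified at scale $r^{m+4}$; in the crossing case take $f_1$. These plates are adapted to all the edges of the coarse class, and their $H^s$ norms are polynomial in $1/r$.

\textit{The edge determines the perturbation.} The plates have disjoint supports, so they are orthogonal in $H_0^s$. Write
$$\xi=\xi^\perp+\sum_{j=1}^J\mathsf t_j\,\beta_j/\|\beta_j\|_{H^s},$$
where $\mathsf t$ is a standard Gaussian vector of $\R^J$, independent of $\xi^\perp$. Fix $\xi^\perp$. Consider the pairs $(\mathsf t,F)$ such that $\|\xi\|_{C^2}<b$ and $F$ is an edge of the coarse class for $\phi+\eta\,d\xi$, with error less than $r^K$.

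For two such pairs the forms differ by $\sum a_jd\beta_j$, where $a_j=\eta(\mathsf t_j'-\mathsf t_j)/\|\beta_j\|_{H^s}$. The $C^2$ bound gives $|a_j|\leq C\eta$, so the pairs are $k_1$-close. We can continue the refinement up to $k=n$, because $r^K\leq\ep2^{-n}\lambda^\delta$. In each of the at most $2^{Cn^4}$ resulting sets we have $|a_j|\leq2^{-n}r^{-2}$, and hence $|\mathsf t_j'-\mathsf t_j|\leq1$ for all $j$.

So $\mathsf t$ lies in a union of $2^{Cn^4}$ unit cubes, each of probability at most $(2\pi)^{-J/2}$. The event attached to a coarse class is open, so Fubini's theorem applies. Summing over the coarse classes, the total probability is at most $2^{2Cn^4}(2\pi)^{-J/2}$. This is less than $\exp(-r^{-1/4})$ for small $r$.
\end{prf}

\subsection{Proof of the main theorem}
\begin{prf}[ of Theorem \ref{main}]
The space of families, with or without prescribed cohomology classes, is a $G_\delta$ subset of a closed affine subspace of a Fr\'echet space. So it is a Baire space. Cover $M$ by the concentric halves of countably many relatively compact coordinate balls $U$.

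For such a $U$, for $\omega\in\mathcal O$ and for integers $m$ and $j$, let $\mathcal Z(U,m,\omega,j)$ be the set of families $(\psi_t)$ with the following property. For some $t$ and some $m$-chart, $\psi_t(0)=\phi_S$ with $|S|\leq1$, and for every $R\leq1/j$ the form $\psi_t$ has an $(m,\ep(m))$-edge over $B_R$ with error less than $\omega(R)$. By Theorem \ref{existence}, these countably many sets contain all the families for which the conclusion fails. We show that each of them is nowhere dense.

Take a family $(\phi_t)$ and an integer $k\geq0$, and put $s=k+10$. Choose $b$ larger than the $C^1(U)$ norms of the $\phi_t$, and such that $\|\xi\|_{C^{k+2}}<b$ with probability at least $\frac12$. The pairs formed by a parameter $t$ and an $m$-chart range over a compact set of finite dimension. Choose in it a net of mesh $r^{K+1}$, whose cardinality is polynomial in $1/r$.

Apply Proposition \ref{count} at all the points of the net where $\phi_t(0)$ is $\ep/2$-close to some $\phi_S$ with $|S|\leq 1$. For small $r$ we obtain a form $\xi$ with $\|\xi\|_{C^{k+2}}<b$, such that at none of these points does $\phi_t+\eta\,d\xi$ have an edge over $B_{\sqrt r}$ with error less than $r^K$.

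Let $(\psi_t)$ be any family within $r^{K+1}$ of $(\phi_t+\eta\,d\xi)$ in $C^0(U)$. If it belonged to $\mathcal Z(U,m,\omega,j)$, its edge over $B_{\sqrt r}$ would be an edge at the nearest point of the net, with error at most $\omega(\sqrt r)+Cr^{K+1}<r^K$. So it does not. Approximating $\xi$ by a smooth form with compact support in $U$, we find a family which is in the interior of the complement of $\mathcal Z(U,m,\omega,j)$. It differs from $(\phi_t)$ by an exact form of $C^k$ norm $O(\eta)$, and $\eta\to0$ with $r$.
\end{prf}

\begin{prf}[ of Corollary \ref{moduli}]
The space of pairs $(\phi,Y)$, with $Y$ smooth, compact and $\phi$-associative, is second countable. It is therefore covered by countably many of the neighbourhoods given by the theorem of \cite{Ga}, and the first assertion follows. The second follows from Theorem \ref{main} with $d=0$, since a compact set of positive topological dimension contains a nontrivial continuum. Finally, associatives in a fixed homology class have the same volume, so by the Federer--Fleming theorem they subconverge to an associative current.
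\end{prf}

\section{Examples}\label{examples}
\textbf{Products.} Let $\Sigma$ be a compact complex curve in a Calabi--Yau threefold $N$, with at least one singular point of any kind. Then $Y=\Sigma\times S^1$ is associative in $N\times S^1$ and singular along circles. By Corollary \ref{moduli}, $\bm_{Y,\psi}$ is empty for generic closed $\psi$. The simplest case is the union of the tori with coordinates $(x_1,x_2,x_3)$ and $(x_1,x_4,x_5)$ in the flat $T^7$. Such a $Y$ may of course be replaced by nearby associatives with fewer singularities.\\

\noindent
\textbf{Real analytic structures.} If $\phi$ is real analytic, every analytic surface lies locally in an associative submanifold, by the Cartan--K\"ahler theorem \cite{HaLa,KaPa}. Take two such surfaces through a common curve, whose tangent planes generate different associative planes. The sum of the two associatives is singular along the curve. So the conclusion of Theorem \ref{main} fails for every real analytic structure, and in particular for every torsion-free one.\\

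\noindent
\textbf{Isolated points.} For any closed $G_2$-structure, there are small associative discs through a given point whose tangent planes are as close as we like to a given associative plane. Starting from two planes which meet only at the origin, we get a current with an isolated singular point. So the singular set in Theorem \ref{main} cannot be made empty. Any removal of isolated points has to use the compactness of the current, as in \cite{Be}.

\section{Appendix}
\subsection{Proof of Proposition \ref{blowup}}
Replace $y$ by $y-f_n(x)$, and then $x$ by $x+Sy$. The second change moves the points of $\spt T_n$ by $O(h_n)$, which does not affect the conclusion. So we may assume that $f_n=0$ and $S=0$. We work over a relatively compact part of $\Omega$, and write $\mathbf C_r$ for the cylinder over $B(x,r)$. By monotonicity, $T_n$ has mass at most $Cr^3$ in $\mathbf C_r$ for $r\geq h_n$.\\

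\noindent
\textbf{A Caccioppoli inequality.} Let $t=|\vec T_n-e_1\wedge e_2\wedge e_3|$. Where $t$ is small, the tangent plane is the graph of a linear map $X$. Since $\{y=0\}$ is associative,
\begin{equation}\label{approx}
|DX|\leq o(1)(|X|+h_n)+C|X|^2.
\end{equation}
Put $\Xi=\phi_0-dx_{123}$. Then
\begin{equation}\label{positive}
t^2\leq C\,\Xi(\vec T_n)+Ch_n^2 .
\end{equation}
For small $t$ this follows from (\ref{null}) and (\ref{approx}). For the other values it follows from $\Xi(\vec T_n)=\frac12t^2+o(1)$.

We have $\Xi=\sum dx_i\wedge\omega_i$, with constant 2-forms $\omega_i$ on $\R^4$. Let $P\subset\R^4$ have at most $Q+1$ points. Then $\omega_i$ has a Lipschitz primitive $\lambda_i$ with $|\lambda_i|\leq C\,\dist(\cdot,P)$. To see this, start from the linear primitive $\lambda$, and integrate it along a minimal spanning tree of $P$. The path in the tree between two points of $P$ has length at most $Q$ times their distance. By Stokes' formula, the resulting values and the covectors $\lambda|_P$ satisfy Whitney's $C^{1,1}$ condition. Subtract from $\lambda$ the differential of a Whitney extension.

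Now apply $\partial T_n=0$ to $\zeta(x)^2\sum dx_i\wedge\lambda_i$, where $\zeta$ is a cut-off function, and use (\ref{positive}). For $r\geq h_n$ we get
\begin{equation}\label{cacc}
E(x,r):=r^{-3}\int_{\mathbf C_r}t^2\,d\|T_n\|\leq Cr^{-5}\int_{\mathbf C_{2r}}\dist(y,P)^2\,d\|T_n\|+Ch_n^2.
\end{equation}
In particular $E(x,r)\leq Ch_n^2/r^2$.\\

\noindent
\textbf{Convergence in the mean.} Let $h_n/r$ be small, and write $E=E(x,r)$. We use the Lipschitz approximation \cite[Proposition 2.2]{DS1}, which requires no minimality, with threshold $h_n/r$. It gives a $Q$-valued map $u_n$ on $B(x,r/2)$, with Lipschitz constant at most $C(h_n/r)^{1/2}$, whose graph agrees with $T_n$ outside a bad set. The measure of the bad set, and the mass of $T_n$ above it, are at most $Cr^4E/h_n$. Hence $u_n$ has energy at most $Cr^3E$, and by (\ref{approx})
\begin{equation}\label{small}
r^{-3}\int|Du_n|\leq o(1)(\sqrt E+h_n)+C(h_n/r)^{1/2}\sqrt E .
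\end{equation}
For fixed $r$, the maps $u_n/h_n$ thus subconverge in $L^2$ to some $u\in W^{1,2}$. Integrals of convex functions of the differentials of the branches are weakly lower semicontinuous \cite{DFS}, so $u$ is a spinor.\\

\noindent
\textbf{Uniform convergence.} We claim that there are constants $\theta$ and $b$ such that, for large $n$ and $r\geq bh_n$,
\begin{equation}\label{decay}
\theta^2E(x,\theta r)\leq\tfrac14E(x,r)+bh_n^2.
\end{equation}
If this fails for a given $\theta$ and $b\to\infty$, we get a sequence with $h_n/r\to0$ and $h_n^2=o(E)$. Rescale $u_n$ to the unit ball and divide it by $\sqrt E$. By \cite[Lemma 3.2]{DS1}, the result is, up to $o(1)$ in $L^2$, a union of translates of finitely many fixed $W^{1,2}$ maps. These are spinors of bounded energy, by (\ref{small}) and lower semicontinuity.

Let $P$ consist of $0$ and of the translated values of these spinors at the centre, in the original units. By the H\"older estimate, the good part of $T_n$ contributes at most $(C\theta^{3+2\gamma_0}+o(1))r^5E$ to $\int_{\mathbf C_{2\theta r}}\dist(y,P)^2$. The bad part contributes at most $Ch_nr^4E=o(r^5E)$. Then (\ref{cacc}) gives $\theta^2E(x,\theta r)\leq(C\theta^{2\gamma_0}+o(1))E$. This is a contradiction if $\theta$ is small.

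Iterating (\ref{decay}), we get $r^2E(x,r)\leq Ch_n^2r^{2\kappa}$ for some $\kappa>0$ and all $r\geq bh_n$. Let $P(x,r)\in\mathcal A_Q(\HH)$ be a mean of the approximation on $B(x,r/2)$. For $b$ large, the approximations at consecutive dyadic scales agree on most of the smaller ball. The Poincar\'e inequality then gives $\cG(P(x,r),P(x,r'))\leq Ch_nr^\kappa$ for $bh_n\leq r'\leq r$.

At the scale $bh_n$ the excess $E$ tends to zero. So the rescaled currents converge to a sum of horizontal planes, and by the lower density bound their supports converge too. The fibre of $\spt T_n$ over $x$ is therefore within $o(h_n)$ of the set of points of $P(x,bh_n)$. On the other hand, for small fixed $r$ and large $n$, $P(x,r)/h_n$ is close to $u(x)$. All these estimates are locally uniform in $x$. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{degrees}}
The set $\cH$ is closed by compactness. Let $u$ be homogeneous of degree $\alpha>0$. On $S^2$, the equation $Du=0$ is a real linear Cauchy--Riemann equation on the bundle $S^2\times\HH$, whose complex structure over $x$ is left multiplication by $x$. So the graph of $u|_{S^2}$ is an integral cycle which is holomorphic for an almost complex structure on the total space, and the projection to $S^2$ is holomorphic. Such a cycle is semicalibrated. By \cite{DSS} it is smooth outside a finite set, near which it is a finite union of branched discs.

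Hence, outside a finite set $X\subset S^2$, the branches of $u$ define a function $g\in W^{1,2}$ on a finite covering of $S^2\setminus X$. It is an eigenfunction of the Laplacian with eigenvalue $\alpha(\alpha+1)$. The spinor $u$ is stationary under the inner variations generated by $\zeta(|x|)V$, for any vector field $V$ on $S^2$. By homogeneity, this says that the Rayleigh quotient of $g$ is stationary under diffeomorphisms of $S^2$.

Fix a finite set $X_0$ and a covering of its complement. Let $\Phi_w$ be a family of diffeomorphisms of $S^2$, depending analytically on a finite dimensional parameter $w$, which moves $X_0$ to all nearby configurations. Countably many such data account for all configurations and coverings. Let $\mathcal R(w,g)$ be the Rayleigh quotient of $g$ for the metric pulled back by $\Phi_w$. Each $\alpha(\alpha+1)$ is a critical value of one of these functions $\mathcal R$.

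The function $\mathcal R$ is real analytic on an open subset of a separable Hilbert space, and its Hessian at a critical point is Fredholm. By Lyapunov--Schmidt reduction and \L ojasiewicz's inequality, it is locally constant on its critical set. So it has countably many critical values. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{unique}}
Suppose that $p$ is singular. We use the existence of fine blow-ups, proved in \cite{DS2,DS3} and stated in this form in \cite[Section 2.1]{DSk}. Every sequence $r_k\to0$ has a subsequence with the following property, after rescaling by radii in $(r_k,2r_k]$. There are center manifolds converging in $C^1$ to $P$, and $Q$-valued normal fields $N_k$ on them, whose graphs agree with the rescaled currents up to a mass tending to zero. There are numbers $h_k>0$ such that $N_k/h_k$ converges in $L^2(B_{3/2})$ to a nonzero Dirichlet minimizer $u$ of average zero.

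Let $\tau(r)$ be the infimum of the $s$ such that the $s$-neighbourhood of some $\frac12$-Lipschitz graph over $P$ carries all but a fraction $1/(4Q)$ of the mass of $T$ in $B(p,r)$. We claim that $\tau(r_k)$ and $\tau(r_k/2)$ are both comparable to $h_kr_k$ along the subsequence.

For the upper bound, take the center manifold as the graph and use Chebyshev's inequality. For the lower bound, take any admissible graph and $s$. On at least half of the ball, all $Q$ points of $N_k$ are within $s/r_k$ of the rescaled graph, so that $N_k$ has diameter $O(s/r_k)$ there. But the zero set of $u$ has measure zero and its average vanishes, so its diameter is bounded below outside a set of small measure. Hence $s\geq ch_kr_k$.

Since the sequence was arbitrary, there is $c>0$ such that $\tau(r/2)\geq c\,\tau(r)>0$ for all small $r$. So $\tau$ does not vanish to infinite order, contrary to the hypothesis. \hfill$\blacksquare$

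\begin{thebibliography}{99}
\bibitem{Al} F. J. Almgren, \textit{Almgren's big regularity paper}, World Scientific, 2000.
\bibitem{Be} G. Bera, \textit{Deformations and desingularizations of conically singular associative submanifolds}, arXiv:2310.01741.
\bibitem{CLW} A. Carlotto, Y. Li and Z. Wang, \textit{Non-persistence of strongly isolated singularities, and geometric applications}, arXiv:2411.12677.
\bibitem{DFS} C. De Lellis, M. Focardi and E. Spadaro, \textit{Lower semicontinuous functionals for Almgren's multiple valued functions}, Ann. Acad. Sci. Fenn. Math. 36 (2011).
\bibitem{DMS} C. De Lellis, P. Minter and A. Skorobogatova, \textit{The fine structure of the singular set of area-minimizing integral currents III}, arXiv:2304.11553.
\bibitem{DSk} C. De Lellis and A. Skorobogatova, \textit{The fine structure of the singular set of area-minimizing integral currents I: the singularity degree of flat singular points}, Ars Inven. Anal. (2025), Paper No. 3.
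\bibitem{DS0} C. De Lellis and E. Spadaro, \textit{$Q$-valued functions revisited}, Mem. Amer. Math. Soc. 211 (2011).
\bibitem{DS1} C. De Lellis and E. Spadaro, \textit{Regularity of area minimizing currents I: gradient $L^p$ estimates}, Geom. Funct. Anal. 24 (2014).
\bibitem{DS2} C. De Lellis and E. Spadaro, \textit{Regularity of area minimizing currents II: center manifold}, Ann. of Math. 183 (2016).
\bibitem{DS3} C. De Lellis and E. Spadaro, \textit{Regularity of area minimizing currents III: blow-up}, Ann. of Math. 183 (2016).
\bibitem{DSS} C. De Lellis, E. Spadaro and L. Spolaor, \textit{Regularity theory for 2-dimensional almost minimal currents III: blowup}, J. Differential Geom. 116 (2020).
\bibitem{DoWa} A. Doan and T. Walpuski, \textit{On counting associative submanifolds and Seiberg--Witten monopoles}, arXiv:1712.08383.
\bibitem{Ga} D. Gayet, \textit{Smooth moduli spaces of associative submanifolds}, Q. J. Math. 65 (2014).
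\bibitem{HaLa} R. Harvey and H. B. Lawson, \textit{Calibrated geometries}, Acta Math. 148 (1982).
\bibitem{Jo1} D. Joyce, \textit{Compact manifolds with special holonomy}, Oxford University Press, 2000.
\bibitem{Jo2} D. Joyce, \textit{Conjectures on counting associative 3-folds in $G_2$-manifolds}, arXiv:1610.09836.
\bibitem{KaPa} K. Kawai and T. Pacini, \textit{Anisotropic calibrations, Fueter maps and mirror symmetry}, arXiv:2605.21161.
\bibitem{KRS} H. Koch, A. R\"uland and M. Salo, \textit{On instability mechanisms for inverse problems}, arXiv:2012.01855.
\bibitem{KW} B. Krummel and N. Wickramasekera, \textit{Analysis of singularities of area-minimizing currents, Parts III and IV}, arXiv:2607.13356 and arXiv:2611.40208.
\bibitem{Liu} Z. Liu, \textit{Area-minimizing submanifolds are not generically smooth}, arXiv:2206.08315.
\bibitem{Ma} N. Mandache, \textit{Exponential instability in an inverse problem for the Schr\"odinger equation}, Inverse Problems 17 (2001).
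\bibitem{McL} R. McLean, \textit{Deformations of calibrated submanifolds}, Comm. Anal. Geom. 6 (1998).
\bibitem{Pa} G. J. Parker, \textit{Deformations of $\mathbb Z_2$-harmonic spinors on 3-manifolds}, arXiv:2301.06245.
\bibitem{Re} E. R. Reifenberg, \textit{Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type}, Acta Math. 104 (1960).
\bibitem{Si} L. Simon, \textit{Cylindrical tangent cones and the singular set of minimal submanifolds}, J. Differential Geom. 38 (1993).
\bibitem{Wh} B. White, \textit{Generic transversality of minimal submanifolds and generic regularity of two-dimensional area-minimizing integral currents}, arXiv:1901.05148.
\end{thebibliography}

\end{document}
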